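\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\Rd}{\mathcal R_{\rm d}}
\newcommand{\Rs}{\mathcal R_{\rm s}}
\newcommand{\tRd}{\tilde{\mathcal R}_{\rm d}}
\newcommand{\tRs}{\tilde{\mathcal R}_{\rm s}}
\newcommand{\hRd}{\hat{\mathcal R}_{\rm d}}
\newcommand{\inn}{^{\rm (in)}}
\newcommand{\out}{^{\rm (out)}}
\newcommand{\Req}{R_{\rm e}}
\newcommand{\bI}{\bar I}
\newcommand{\bH}{\bar H}
\newcommand{\E}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\pf}[1]{\medskip\noindent{\it #1:}\ }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{A Short Derivation of the Capacity Results\\ for Relay Channels with Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a relay channel with confidential messages (RCC), the relay decodes a common message and may assist the transmission, but it should learn little about a private message. Oohama and Watanabe gave inner and outer bounds on the rate-equivocation region of this system, for deterministic and stochastic encoders and for discrete and Gaussian channels. In this paper we give a short proof of all seven of their theorems, including the cardinality bounds. Every inner bound comes from one code, whose error probability and equivocation are both read off from one conditional expectation. No typical sets, decoding thresholds or binning are used, and the Gaussian case needs no separate equivocation estimate. Every outer bound comes from one set of chain-rule relations. The theorem on stochastic relay encoders follows from a stronger and easier fact: on the channels concerned, such encoders do not enlarge the regions.
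\end{abstract}

\section{Introduction}

Information theory measures the secrecy of a message by the uncertainty left to an unintended observer. This point of view goes back to Shannon \cite{sh}. Wyner \cite{wy} carried it over to noisy channels, and Csisz\'ar and K\"orner \cite{ck} solved the resulting problem for the general broadcast channel.

The basic coding theorems for the relay channel are due to Cover and El~Gamal \cite{cg}. Oohama \cite{oh1}, \cite{oh2} added the requirement that part of the information be hidden from the relay, and called the model the relay channel with confidential messages (RCC). Oohama and Watanabe \cite{ow} proved inner and outer bounds for deterministic and for stochastic encoders. Their bounds meet for reversely degraded and for semi deterministic channels. He and Yener \cite{hy} showed that on other channels compress-and-forward relaying can raise the secrecy rate. Watanabe and Oohama \cite{wo} later treated limited encoder randomness in the broadcast case by channel resolvability.

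The proofs in \cite{ow} take fourteen lemmas and seven appendices. The direct part uses a random partition, four threshold decoders and a fifth estimator for the equivocation. It also needs estimates of the output entropy, which have to be redone for Gaussian noise. The converse consists of four single-letterization lemmas, each of which must also keep track of randomization at the relay.

In this paper we prove Theorems 1--7 of \cite{ow} with the following simplifications.
\begin{itemize}
\item We compute one conditional expectation, that of the reciprocal posterior probability of the transmitted word in a random code. It gives the three decoding conditions and the two entropies needed for secrecy, on any alphabet. One choice of rates then reaches each point of each inner bound.
\item We single-letterize once. The deterministic-encoder bounds of Theorems 2 and 3 then follow together from the identity for stochastic encoders, by one single-letter inequality.
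\item We remove the randomization at the relay by fixing its value, so that it never enters the converse.
\end{itemize}

The tools themselves are known. The code is the superposition code of \cite{cg} with backward decoding \cite{wm}, \cite{zkb}. Part (b) of Lemma \ref{lm:key} and its proof are due to Yassaee, Aref and Gohari \cite{yag}. The upper bound in part (a) was proved for finite alphabets by Chia and El~Gamal \cite[Lemma 1]{ce}, who count typical sequences. The Jensen step that we use instead appears in the resolvability bounds of Hayashi \cite{ha} and of Hou and Kramer \cite{hk}. Comparing an actual multi-block scheme with an ideal one is standard; see \cite{ch} for a recent instance. Channel prefixing, the sum identity and the method for cardinality bounds come from \cite{ck}, and the telescoping proof of the identity is from Kramer \cite{kr}. The auxiliary variables of the converse and the Gaussian sufficient statistic are those of \cite{ow}. The use of the entropy power inequality follows \cite{be}, \cite{lv}, \cite{ow}.

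A proof of the direct part could also be assembled from the textbook treatment of relaying \cite{ek} and the lemma of \cite{ce}. That route needs two different typicality lemmas and a discretization for the Gaussian channel, and it leaves the converse unchanged. Here we need only elementary facts about entropy, the law of large numbers and, for the Gaussian converse, the entropy power inequality.

\section{Relay Channels with Confidential Messages}

The channel is a stochastic matrix $\Gamma(y,z|x,s)$ on finite alphabets. The sender and the relay transmit $X$ and $S$. The receiver and the relay observe $Y$ and $Z$. Logarithms are binary and $[a]^+=\max\{a,0\}$.

The common message $M\in\mathcal M$ and the private message $K\in\mathcal K$ are independent and uniform. In a code of length $n$, an encoder produces $X^n$ from $(K,M)$, and the relay sends $S_i=g_i(Z^{i-1})$. The joint law of $(K,M,X^n,Y^n,Z^n)$ is therefore
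\begin{equation}
p(k,m,x^n)\prod_{i=1}^n\Gamma\bigl(y_i,z_i\,|\,x_i,g_i(z^{i-1})\bigr).\label{eq:law}
\end{equation}
The receiver estimates $(K,M)$ from $Y^n$ with error probability $\lambda_1$. The relay estimates $M$ from $Z^n$ with error probability $\lambda_2$. A nonnegative triple $(R_0,R_1,\Req)$ is \emph{achievable} if some sequence of codes satisfies\footnote{The last condition is written with $\lim$ in \cite{ow}, where the sequence is likewise only bounded from below.}
\[
\lambda_1,\lambda_2\to0,\qquad \tfrac1n\log|\mathcal M|\to R_0,\qquad \tfrac1n\log|\mathcal K|\to R_1,\qquad \liminf_{n\to\infty}\tfrac1nH(K|Z^n)\ge\Req .
\]
Let $\Rd$ and $\Rs$ be the sets of triples achievable with deterministic and with stochastic encoders. Both are closed, by a diagonal argument. In \cite{ow} a deterministic encoder must be one-to-one. Our outer bounds do not use this, and Remark \ref{rem:inj} shows that our codes can be made to satisfy it.

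We write $\Rd^*$ and $\Rs^*$ for the regions obtained when the relay may randomize. This means $S_i=g_i(Z^{i-1},\Omega)$, where $\Omega$ is independent of $(K,M,X^n)$ and of the channel noise.

The channel is \emph{degraded} if $X\to SZ\to Y$ is a Markov chain for all inputs, and \emph{reversely degraded} if $X\to SY\to Z$ is. It is \emph{semi deterministic} if $Z$ is a function of $XS$. It belongs to the \emph{class NL} if $\Gamma(y,z|x,s)=\Gamma(z|x)\Gamma(y|z,x,s)$.

\section{Main Results}

In this section we state the results of \cite{ow}, with their original theorem numbers. The proofs are in Sections V and VI. In every joint law below, $YZ$ has conditional law $\Gamma$ given $XS$. Set
\begin{gather*}
I_0=\min\{I(US;Y),I(U;Z|S)\},\qquad \zeta=I(S;Y|U)-I(S;Z|U),\\
I_1=I(X;Y|US),\qquad I_2=I(X;Z|US),\qquad I_3=I(X;YZ|US).
\end{gather*}
Thus $I_3-I_2=I(X;Y|ZUS)$. Put $a_1=|\mathcal X||\mathcal S|$ and $a_2=|\mathcal X||\mathcal S||\mathcal Z|$. For a family $\mathcal F$ of joint laws, $\bigcup_{\mathcal F}\{\cdots\}$ denotes the set of nonnegative triples that satisfy the listed inequalities for some member of $\mathcal F$.

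\subsection{Deterministic Encoding Case}

Let $\mathcal P_1$ consist of the laws with $U\to XS\to YZ$ and $|\mathcal U|\le a_1+3$. Let $\mathcal P_2$ consist of those with $U\to XSZ\to Y$ and $|\mathcal U|\le a_2+3$. Set\footnote{In \cite{ow} the union defining $\tRd\out$ is misprinted with the superscript (in). We state the intended set.}
\begin{align*}
\tRd\inn&=\textstyle\bigcup_{\mathcal P_1}\{R_0\le I_0,\ R_1\le I_1,\ \Req\le[R_1-I_2]^+\},\\
\tRd\out&=\textstyle\bigcup_{\mathcal P_1}\{R_0\le I_0,\ R_1\le I_3,\ R_0+R_1\le I(XS;Y),\ \Req\le[R_1-I_2]^+\},\\
\Rd\inn&=\textstyle\bigcup_{\mathcal P_1}\{R_0\le I_0,\ R_0+R_1\le I_0+I_1,\ \Req\le[R_1-I_2]^+,\ \Req\le[I_1-I_2]^+\},\\
\Rd\out&=\textstyle\bigcup_{\mathcal P_2}\{R_0\le I_0,\ R_0+R_1\le I_0+I_1,\ \Req\le[R_1-I_2+I(U;Z|XS)]^+,\ \Req\le[I_1-I_2]^+\},\\
\hRd\out&=\textstyle\bigcup_{\mathcal P_1}\{R_0\le\min\{I(U;Y),I(U;Z|S)\},\ R_0+R_1\le I_1+\min\{I(US;Y),I(U;Z|S)+\zeta\},\\
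&\hspace{15mm}\Req\le[R_1-I_2]^+,\ \Req\le[I_1-I_2+\zeta]^+\}.
\end{align*}

\begin{Th}\label{th:1}
For every $\Gamma$, $\ \tRd\inn\subseteq\Rd\subseteq\tRd\out$.
\end{Th}
\begin{Th}\label{th:2}
For every $\Gamma$, $\ \tRd\inn\subseteq\Rd\inn\subseteq\Rd\subseteq\Rd\out$.
\end{Th}
\begin{Th}\label{th:3}
For $\Gamma$ in the class NL, $\ \Rd\subseteq\hRd\out$.
\end{Th}

\subsection{Stochastic Encoding Case}

For $k=1,2$, let $\mathcal Q_k$ consist of the laws with $|\mathcal U|\le a_k+3$, $|\mathcal V|\le(a_k+3)(a_k+1)$ and $US\to V\to X$ that also satisfy
\[
U\to V\to XS\to YZ\quad(k=1),\qquad\qquad U\to V\to XSZ\to Y\ \text{ and }\ US\to VX\to Z\quad(k=2).
\]
Set
\begin{align*}
\tRs\inn&=\textstyle\bigcup_{\mathcal P_1}\{R_0\le I_0,\ \Req\le R_1\le I_1,\ \Req\le[I_1-I_2]^+\},\\
\tRs\out&=\textstyle\bigcup_{\mathcal P_1}\{R_0\le I_0,\ \Req\le R_1\le I_3,\ R_0+R_1\le I(XS;Y),\ \Req\le I_3-I_2\},\\
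\Rs\inn&=\textstyle\bigcup_{\mathcal Q_1}\{R_0\le I_0,\ R_0+R_1\le I_0+I(V;Y|US),\ \Req\le R_1,\ \Req\le[I(V;Y|US)-I(V;Z|US)]^+\}.
\end{align*}
Define $\Rs\out$ like $\Rs\inn$, with $\mathcal Q_2$ in place of $\mathcal Q_1$.

\begin{Th}\label{th:4}
For every $\Gamma$, $\ \tRs\inn\subseteq\Rs\subseteq\tRs\out$.
\end{Th}
\begin{Th}\label{th:5}
For every $\Gamma$, $\ \tRs\inn\subseteq\Rs\inn\subseteq\Rs\subseteq\Rs\out$.
\end{Th}

The next statement collects Corollaries 1--6 of \cite{ow}.
\begin{co}\label{co:match}
If $\Gamma$ is reversely degraded, all inclusions in Theorems \ref{th:1} and \ref{th:4} are equalities. If $\Gamma$ is semi deterministic, then $\Rd\inn=\Rd=\Rd\out$ and $\Rs\inn=\Rs=\Rs\out$. If $\Gamma$ is degraded, then $\Req=0$ throughout $\Rd$ and $\Rs$.
\end{co}

\subsection{Stochastic Relay Function}

Theorem 6 of \cite{ow} says that in the class NL the five outer bounds above remain valid when the relay randomizes. We prove it in a stronger form.
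\begin{Th}\label{th:6}
For $\Gamma$ in the class NL, $\ \Rd^*=\Rd$ and $\Rs^*=\Rs$.
\end{Th}

\section{Gaussian Relay Channels with Confidential Messages}

In this section the outputs are $Y=X+S+\xi_1$ and $Z=X+\xi_2$. The noise pair is centered Gaussian, independent over time, with variances $N_1,N_2>0$ and correlation coefficient $\rho\in(-1,1)$. Codes must satisfy $\frac1n\sum_i\E X_i^2\le P_1$ and $\frac1n\sum_i\E S_i^2\le P_2$, where $P_1,P_2>0$. The relay may randomize. We denote the two regions by $\mathcal G_{\rm d}$ and $\mathcal G_{\rm s}$.

Write $C(x)=\frac12\log(1+x)$ and $\bar\theta=1-\theta$. For $\theta,\eta\in[0,1]$ set
\begin{gather*}
\tilde N=\frac{(1-\rho^2)N_1N_2}{N_1+N_2-2\rho\sqrt{N_1N_2}},\qquad
C_1=C\Bigl(\frac{\theta P_1}{N_1}\Bigr),\qquad C_2=C\Bigl(\frac{\theta P_1}{N_2}\Bigr),\qquad C_3=C\Bigl(\frac{\theta P_1}{\tilde N}\Bigr),\\
C_4=C\Bigl(\frac{P_1+P_2+2\sqrt{\bar\theta\bar\eta P_1P_2}}{N_1}\Bigr),\qquad
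C_0=\min\Bigl\{C\Bigl(\frac{\bar\theta P_1+P_2+2\sqrt{\bar\theta\bar\eta P_1P_2}}{\theta P_1+N_1}\Bigr),\ C\Bigl(\frac{\bar\theta\eta P_1}{\theta P_1+N_2}\Bigr)\Bigr\}.
\end{gather*}
The first term in $C_0$ equals $C_4-C_1$. In the definitions of $\tRd\inn$, $\tRd\out$, $\tRs\inn$, $\tRs\out$, replace $I_0,I_1,I_2,I_3,I(XS;Y)$ by $C_0,C_1,C_2,C_3,C_4$, and take the union over $(\theta,\eta)\in[0,1]^2$. Call the resulting sets $\mathcal G_{\rm d}\inn$, $\mathcal G_{\rm d}\out$, $\mathcal G_{\rm s}\inn$, $\mathcal G_{\rm s}\out$.

\begin{Th}\label{th:7}
We have $\mathcal G_{\rm d}\inn\subseteq\mathcal G_{\rm d}\subseteq\mathcal G_{\rm d}\out$ and $\mathcal G_{\rm s}\inn\subseteq\mathcal G_{\rm s}\subseteq\mathcal G_{\rm s}\out$. If $\rho=\sqrt{N_1/N_2}$, all four inclusions are equalities.
\end{Th}

The proof is in Section VII.

\section{Derivations of the Inner Bounds}

In this section we obtain every inner bound from the following lemma. It places no cardinality bound on $U$.

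\begin{lm}\label{lm:direct}
Let $U\to XS\to YZ$. Let $r_M,r_F,r_L,r_D\ge0$ satisfy $r_M+r_F\le I_0$ and $r_L+r_D\le I_1$, and set
\[
e=[r_L+r_D-I_2]^+-[r_D-I_2]^+ .
\]
Then $(r_M,\,r_F+r_L,\,e)\in\Rs$. If $r_D=0$, this triple lies in $\Rd$.
\end{lm}

\subsection{Encoding and Decoding Scheme}

The regions are closed, so we may shrink the four rates slightly. We thus assume that each of $r_M+r_F$ and $r_L+r_D$ is either zero or strictly below its bound.

Fix $B\ge2$ and use $B$ blocks of length $n$. Let $T_b=(M_b,F_b)$ for $0\le b\le B$, and $J_b=(L_b,D_b)$ for $1\le b\le B$. All components are independent and uniform, on sets of sizes $\lfloor2^{nr_M}\rfloor$, $\lfloor2^{nr_F}\rfloor$, $\lfloor2^{nr_L}\rfloor$, $\lfloor2^{nr_D}\rfloor$ respectively. The messages are
\[
M=(M_1,\dots,M_{B-1}),\qquad K=(F_1,\dots,F_{B-1},L_1,\dots,L_B).
\]
The $D_b$ are the sender's randomization, which is absent if $r_D=0$. The indices $T_0$ and $T_B$ are known to everyone and count as part of the code.

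\underline{\bf Random codebook:} For each value $t'$ of $T_b$, draw a word $\mathbf s(t')$ from $p_S^n$. For each $(t',t)$, draw $\mathbf u(t',t)$ from $p^n_{U|S}$ given $\mathbf s(t')$. For each $(t',t,j)$, draw $\mathbf x(t',t,j)$ from $p^n_{X|US}$ given $\mathbf u(t',t)$ and $\mathbf s(t')$. The draws are conditionally independent. The same codebook $\cC$ serves in every block.

\underline{\bf Encoding:} In block $b$ the sender transmits $\mathbf x(T_{b-1},T_b,J_b)$. The relay transmits $\mathbf s(\hat T_{b-1})$, where $\hat T_{b-1}$ is its estimate of $T_{b-1}$ and $\hat T_0=T_0$. The outputs are $\mathbf Y_b$ and $\mathbf Z_b$.

\underline{\bf Decoding:} For $b=1,\dots,B-1$, the relay estimates $T_b$ from $\mathbf Z_b$ and $T_{b-1}$. For $b=B,\dots,1$, the receiver estimates $T_{b-1}$ from $\mathbf Y_b$ and $T_b$, and then $J_b$ from $\mathbf Y_b$, $T_{b-1}$ and $T_b$. Earlier estimates are substituted for the indices assumed known. The three decision rules are those of Lemma \ref{lm:key}(b) for rows 1--3 of the table below.

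\subsection{Computation of Error Probability and Equivocation Rate}

The following lemma contains the whole random coding analysis.

\begin{lm}\label{lm:key}
Let $(G,A,O)$ be random variables such that $O$ has a conditional mass function or density $p(o|g,a)$ and $I=I(A;O|G)$ is finite. Draw $G^n$ from $p_G^n$. Given $G^n$, draw $A^n(1),\dots,A^n(N)$ independently from $p^n_{A|G}$, and put $\mathcal B=(G^n,A^n(1),\dots,A^n(N))$. Let $J$ be an independent uniform index, and let $O^n$ be the output of the memoryless channel $p(o|g,a)$ with input $(G^n,A^n(J))$. Suppose that $\frac1n\log N\to r$. Then:
\begin{itemize}
\item[(a)] $\frac1nH(J|O^n\mathcal B)\to[r-I]^+$.
\item[(b)] If $r<I$, the most probable value of $J$ given $(O^n,\mathcal B)$ is correct with probability tending to one.
\end{itemize}
\end{lm}

We also use an elementary continuity bound.

\begin{lm}\label{lm:couple}
If $\Pr\{O\ne O'\}\le\epsilon$, then $H(K|O')\ge H(K|O)-1-\epsilon\log|\mathcal K|$.
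\end{lm}

Both lemmas are proved in Appendix A.

\pf{Proof of Lemma \ref{lm:direct}}
Consider first the \emph{ideal system}. In it the relay sends $\mathbf s(T_{b-1})$, and each decision is given the true values of the indices that it assumes known. Once these indices are fixed, each row below is an instance of Lemma \ref{lm:key} in block $b$.
\[
\begin{array}{c|c|c|ccc|c|c}
\text{row}&\text{index}&\text{known}&G&A&O&r&I\\ \hline
1&T_b&T_{b-1}&S&U&Z&r_M+r_F&I(U;Z|S)\\
2&T_{b-1}&T_b&\text{constant}&US&Y&r_M+r_F&I(US;Y)\\
3&J_b&T_{b-1},T_b&US&X&Y&r_L+r_D&I_1\\
4&J_b&T_{b-1},T_b&US&X&Z&r_L+r_D&I_2\\
5&D_b&T_{b-1},T_b,L_b&US&X&Z&r_D&I_2
\end{array}
\]
In rows 1 and 2 the decoder ignores the words $\mathbf x$, so the draw of the transmitted one acts as part of the memoryless channel. In rows 3--5, the rest of $\cC$ is conditionally independent of the index and the output given $\mathcal B$. Conditioning on $\cC$ is then the same as conditioning on $\mathcal B$.

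Let $\mathcal E$ be the event that one of the at most $3B$ decisions of the ideal system is wrong. In rows 1--3, either $r<I$ or the index has only one value. Hence $\Pr(\mathcal E)\to0$ by Lemma \ref{lm:key}(b).

Given $\cC$ and $T_0,\dots,T_B$, the pairs $(J_b,\mathbf Z_b)$ of the ideal system are independent. The $b$th pair depends on these variables only through $\Lambda_b=(\cC,T_{b-1},T_b)$. Therefore
\begin{align*}
H(K|Z^{nB}\cC\,T_0T_B)&\ge H(L_1\cdots L_B|Z^{nB}\cC\,T_0\cdots T_B)=\sum_{b=1}^BH(L_b|\mathbf Z_b\Lambda_b)\\
&=\sum_{b=1}^B\bigl\{H(J_b|\mathbf Z_b\Lambda_b)-H(D_b|L_b\mathbf Z_b\Lambda_b)\bigr\}=nB\,(e+o(1)),
\end{align*}
where the last step is Lemma \ref{lm:key}(a) for rows 4 and 5.

Now run the actual system with the same codebook, indices and channel noise. Outside $\mathcal E$, induction on $b$ shows that it has the same outputs as the ideal system, and all its estimates are correct. So its error probability, averaged over the code $(\cC,T_0,T_B)$, is some $\epsilon_n\to0$. By Lemma \ref{lm:couple}, its average equivocation rate is at least $e-o(1)$.

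Discard the codes whose error probability exceeds $\sqrt{\epsilon_n}$. They have total probability at most $\sqrt{\epsilon_n}$. The equivocation rate is bounded, so some remaining code has equivocation rate at least $e-o(1)$. Lengths not divisible by $B$ are reached by appending constant symbols. Thus $\bigl(\frac{B-1}{B}r_M,\ \frac{B-1}{B}r_F+r_L,\ e\bigr)$ is achievable, and we let $B\to\infty$.
\epf

\begin{rem}\label{rem:inj}
A deterministic encoder with error probability $\lambda_1\le1/2$ takes at least $(1-\lambda_1)|\mathcal K||\mathcal M|$ distinct values. To make it one-to-one, we need to move at most a fraction $\lambda_1$ of the message pairs to unused words. Appending one symbol provides enough such words, unless $|\mathcal X|=1$, when all rates are zero. The error probabilities grow by at most $\lambda_1$, and Lemma \ref{lm:couple} preserves the equivocation rate.
\end{rem}

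\subsection{Proofs of the Direct Coding Theorems}

Suppose that $R_0\le I_0$ and $R_0+R_1\le I_0+I_1$. Take
\[
r_M=R_0,\qquad r_L=\min\{R_1,I_1\},\qquad r_F=R_1-r_L .
\]
Then $r_M+r_F=\max\{R_0,R_0+R_1-I_1\}\le I_0$, so Lemma \ref{lm:direct} applies. The two extreme choices of $r_D$ give
\begin{align}
r_D=0:&\qquad e=\min\{[R_1-I_2]^+,\ [I_1-I_2]^+\},\label{eq:ed}\\
r_D=I_1-r_L:&\qquad e=[I_1-I_2]^+-[I_1-I_2-r_L]^+=\min\{R_1,\ [I_1-I_2]^+\}.\label{eq:es}
\end{align}
Equation (\ref{eq:ed}) proves $\Rd\inn\subseteq\Rd$.

For a law in $\mathcal Q_1$, apply (\ref{eq:es}) to $(U,V,S)$ and the channel $\Gamma'(y,z|v,s)=\sum_xp(x|v)\Gamma(y,z|x,s)$. A stochastic encoder for $\Gamma$ simulates $\Gamma'$ by passing each symbol through $p(x|v)$. This proves $\Rs\inn\subseteq\Rs$.

Finally, $\tRd\inn\subseteq\Rd\inn$ is immediate, and the choice $V=(U,X,S)$ gives $\tRs\inn\subseteq\Rs\inn$.
\epf

\section{Derivations of the Outer Bounds}

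In this section we fix an achievable triple and take the code of length $n$ from a sequence achieving it. We write $\bH=H/n$ and $\bI=I/n$. The symbol $\lesssim$ denotes an inequality up to a term that tends to zero with $n$.

Fano's inequality, together with $H(K|Z^n)\le H(K|Z^nM)+H(M|Z^n)$, gives
\begin{equation}
R_0\lesssim\min\{\bI(M;Y^n),\bI(M;Z^n)\},\qquad R_1\lesssim\bI(K;Y^n|M),\qquad \Req\lesssim R_1-\bI(K;Z^n|M).\label{eq:fano}
\end{equation}
Put $\Delta=\bI(K;Y^n|M)-\bI(K;Z^n|M)$. It follows that
\begin{equation}
\Req\lesssim\min\{R_1,\Delta\},\qquad R_0+R_1\lesssim\min\{\bI(KM;Y^n),\ \bI(KM;Z^n)+\Delta\}.\label{eq:fano2}
\end{equation}

Let $Q$ be an independent uniform time index, and put $(X,S,Y,Z)=(X_Q,S_Q,Y_Q,Z_Q)$. Write $Y^-=Y^{Q-1}$ and $Y^+=Y_{Q+1}^n$, and similarly for $Z$. Then $S$ is a function of $QZ^-$, and (\ref{eq:law}) gives the Markov chains
\begin{align}
QKMX^nY^-Z^-&\to XS\to YZ,\label{eq:m1}\\
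QKMX^nY^-Y^+Z^-Z^+&\to XSZ\to Y,\label{eq:m2}\\
QKMX^nY^-Z^-Z^+S&\to X\to Z\qquad\text{(in the class NL)}.\label{eq:m3}
\end{align}
To check these, fix $Q=i$. For (\ref{eq:m1}), sum out the later outputs. For (\ref{eq:m2}), note that $y_i$ occurs in only one factor of (\ref{eq:law}). For (\ref{eq:m3}), sum out $y_i,\dots,y_n$; then $z_i$ occurs only in the factor $\Gamma(z_i|x_i)$.

For a function $W$ of $(K,M,X^n)$, define
\[
A_1(W)=QWY^-Z^-,\qquad A_2(W)=QWY^+Z^-,\qquad A_3(W)=QWY^-Z^+ .
\]
The next lemma is the only single-letterization that we need.

\begin{lm}\label{lm:chain}
Let $A=A_j(W)$.
\begin{itemize}
\item[(a)] For every $j$, we have $\bI(W;Y^n)\le I(A;Y)$, $\ \bI(W;Z^n)\le I(A;Z|S)$ and $\bH(Z^n|W)\ge H(Z|AS)$.
\item[(b)] For $j=1$, $\ \bH(Y^nZ^n|W)=H(YZ|A)$. For $j=2,3$, $\ \bH(Y^n|W)-\bH(Z^n|W)=H(Y|A)-H(Z|A)$.
\item[(c)] If $W$ determines $X^n$, then $\bH(Y^nZ^n|W)=H(YZ|XS)$, $\ \bH(Z^n|W)=H(Z|XS)$, $\ \bI(W;Y^n)\le I(XS;Y)$ and $\bI(W;Z^n)\le I(X;Z|S)$.
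\end{itemize}
\end{lm}

The proof is in Appendix B. From now on $U=A_j(M)$ and $V=A_j(KM)=(U,K)$. For every $j$, (\ref{eq:fano}) and parts (a) and (c) give
\begin{gather}
R_0\lesssim\min\{I(U;Y),I(U;Z|S)\}\le I_0,\label{eq:r0}\\
\bI(X^n;Z^n|M)\ge H(Z|US)-H(Z|XS)=I_2-I(U;Z|XS).\label{eq:leak}
\end{gather}
For a deterministic encoder, $I(K;Z^n|M)=I(X^n;Z^n|M)$. In that case (\ref{eq:fano}) also gives
\begin{equation}
\Req\lesssim R_1-I_2+I(U;Z|XS).\label{eq:det}
\end{equation}
For $j=2,3$, subtracting part (b) with $W=KM$ from part (b) with $W=M$ gives
\begin{equation}
\Delta=I(V;Y|U)-I(V;Z|U).\label{eq:delta}
\end{equation}

We now derive the inequalities of each outer bound up to $o(1)$. The alphabets are reduced afterwards.

\pf{Proof for $\tRd\out$ and $\tRs\out$}
Take $j=1$. Then $U$ determines $S$, and $U\to XS\to YZ$ by (\ref{eq:m1}), so $I(U;Z|XS)=0$. Parts (b) and (c) give $\bI(X^n;Y^nZ^n|M)=I_3$. Using $KM\to X^n\to Y^nZ^n$ and (\ref{eq:leak}), we get
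\[
\bI(K;Y^n|M)\le I_3,\qquad \Delta\le\bI(K;Y^n|Z^nM)\le\bI(X^n;Y^n|Z^nM)\le I_3-I_2 .
\]
Part (c) with $W=KMX^n$ bounds $\bI(KM;Y^n)$ by $I(XS;Y)$. Hence
\begin{equation}
R_1\lesssim I_3,\qquad R_0+R_1\lesssim I(XS;Y),\qquad \Req\lesssim\min\{R_1,I_3-I_2\}.\label{eq:A}
\end{equation}
With (\ref{eq:r0}), these are the inequalities of $\tRs\out$. With (\ref{eq:r0}) and (\ref{eq:det}), they give those of $\tRd\out$.

\pf{Proof for $\Rs\out$}
Take $j=2$. Then $V$ determines $U$, and $U$ determines $S$. Together with (\ref{eq:m2}), this gives all the Markov chains of $\mathcal Q_2$. By part (a) and (\ref{eq:delta}),
\[
\bI(KM;Y^n)\le I(U;Y)+I(V;Y|U),\qquad \bI(KM;Z^n)+\Delta\le I(V;Z|S)+\Delta=I(U;Z|S)+I(V;Y|U).
\]
Thus (\ref{eq:fano2}) becomes
\begin{equation}
R_0+R_1\lesssim I_0+I(V;Y|U),\qquad \Req\lesssim\min\{R_1,\ I(V;Y|U)-I(V;Z|U)\}.\label{eq:B}
\end{equation}
With (\ref{eq:r0}), these give the inequalities of $\Rs\out$.

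\pf{Proof for $\Rd\out$ and $\hRd\out$}
Let the encoder be deterministic, so that $V$ determines $X$. Take $j=2$ for $\Rd\out$, and $j=3$ for $\hRd\out$ in the class NL. In both cases $I(S;Z|V)=0$: for $j=2$ because $V$ determines $S$, and for $j=3$ by (\ref{eq:m3}). Put
\[
\Delta^*=I(XS;Y|U)-I(XS;Z|U)=I_1-I_2+\zeta .
\]
Then (\ref{eq:delta}) gives
\[
\Delta\le I(VS;Y|U)-I(VS;Z|U)=\Delta^*+I(V;Y|UXS)-I(V;Z|UXS)\le\Delta^* .
\]
The last step holds because $I(V;YZ|UXS)=I(V;Z|UXS)$ by (\ref{eq:m2}). Part (c) with $W=KM$ now turns (\ref{eq:fano2}) into
\begin{equation}
R_0+R_1\lesssim\min\{I(XS;Y),\ I(X;Z|S)+\Delta^*\},\qquad \Req\lesssim\Delta^* .\label{eq:C}
\end{equation}
Every joint law satisfies $I(XS;Y)\le I(US;Y)+I_1$ and $I(X;Z|S)\le I(U;Z|S)+I_2$. So the first bound in (\ref{eq:C}) is at most $I_1+\min\{I(US;Y),I(U;Z|S)+\zeta\}$.

For $j=2$, $U$ determines $S$, so $\zeta=0$. Then (\ref{eq:r0}), (\ref{eq:det}) and (\ref{eq:C}) give the inequalities of $\Rd\out$, and (\ref{eq:m2}) gives $U\to XSZ\to Y$. For $j=3$, (\ref{eq:m2}) and (\ref{eq:m3}) give $U\to XS\to YZ$, so $I(U;Z|XS)=0$. The same three bounds then give the inequalities of $\hRd\out$.

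\medskip
It remains to bound the alphabets.

\begin{lm}\label{lm:card}
In each of the three proofs above, the auxiliary variables can be replaced by ones with $|\mathcal U|\le a+3$ and, in the second proof, $|\mathcal V|\le(a+3)(a+1)$. The replacement keeps the Markov chains and the functional relations among $V,U,S$. It decreases none of the bounds used from (\ref{eq:r0}), (\ref{eq:det}) and (\ref{eq:A})--(\ref{eq:C}). Here $a=a_1$ if the auxiliary variables are conditionally independent of $YZ$ given $XS$, and $a=a_2$ otherwise.
\end{lm}

The proof is in Appendix C. The families $\mathcal P_k$ and $\mathcal Q_k$ are compact, and all the bounds are continuous on them. Letting $n\to\infty$ along a convergent subsequence completes the proofs of Theorems \ref{th:1}--\ref{th:5}.
\epf

\pf{Proof of Corollary \ref{co:match}}
On $\mathcal P_1$, a reversely degraded channel has $I_3=I_1$. The outer bounds of Theorems \ref{th:1} and \ref{th:4} are then contained in the inner bounds. A degraded channel has $I_3=I_2$, so $\Req=0$ on $\Rs\supseteq\Rd$.

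For a semi deterministic channel, conditioning on $XSZ$ is the same as conditioning on $XS$. The laws in $\mathcal P_2$ and $\mathcal Q_2$ therefore satisfy the Markov chains of $\mathcal P_1$ and $\mathcal Q_1$. Section V uses no cardinality bound, so $\Rd\out\subseteq\Rd$ and $\Rs\out\subseteq\Rs$. Also, Lemma \ref{lm:card} applies with $a=a_1$, so the converse gives $\Rd\subseteq\Rd\inn$ and $\Rs\subseteq\Rs\inn$.
\epf

\pf{Proof of Theorem \ref{th:6}}
In the class NL, the law of $(K,M,X^n,Z^n)$ is $p(k,m,x^n)\prod_i\Gamma(z_i|x_i)$, whatever the relay sends. Fixing the value of $\Omega$ therefore changes neither $\lambda_2$ nor $H(K|Z^n)$. Fix a value for which the receiver's error probability is at most its average $\lambda_1$.
\epf

\section{Derivations of the Bounds for the Gaussian Relay Channel}

In this section we prove Theorem \ref{th:7}. The converse uses the following lemma, which is proved in Appendix D.

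\begin{lm}\label{lm:gauss}
Let $(U,X,S)$ be independent of $(\xi_1,\xi_2)$, with $\E X^2\le P_1$ and $\E S^2\le P_2$. Then there are $\theta,\eta\in[0,1]$ such that
\[
I_0\le C_0,\qquad I_2\ge C_2,\qquad I_3=C_3,\qquad I(XS;Y)\le C_4 .
\]
\end{lm}

\pf{Proof of the inner bounds}
Let $S,U',X'$ be independent centered Gaussian variables with variances $P_2$, $\bar\theta\eta P_1$, $\theta P_1$. Set $U=\sqrt{\bar\theta\bar\eta P_1/P_2}\,S+U'$ and $X=U+X'$. Then $\E X^2=P_1$ and $(I_0,I_1,I_2)=(C_0,C_1,C_2)$.

Lemmas \ref{lm:key} and \ref{lm:couple} hold for real alphabets, so only the power constraints need attention. Draw the codebook with $P_1$ and $P_2$ multiplied by $1-\delta$. In the actual system, the sender replaces any word of energy above $nP_1$ by the zero word, and the relay does the same with $nP_2$. Add to $\mathcal E$ the event that a word sent in the ideal system exceeds its limit. By the law of large numbers we still have $\Pr(\mathcal E)\to0$, so the proof of Lemma \ref{lm:direct} applies as it stands. For Remark \ref{rem:inj}, unused words of small energy are always available. Now use (\ref{eq:ed}) and (\ref{eq:es}), and let $\delta\to0$.

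\pf{Proof of the outer bounds}
The channel belongs to the class NL, so we may fix $\Omega$ as in the proof of Theorem \ref{th:6}. The values of $\Omega$ for which the receiver's error probability is at most $\sqrt{\lambda_1}$ have probability at least $1-\sqrt{\lambda_1}$. One of them therefore has relay power at most $P_2'=P_2/(1-\sqrt{\lambda_1})$, and we fix that one.

The case $j=1$ of Section VI holds with differential entropies. These are finite because the inputs have finite power and the noise is nondegenerate. We obtain (\ref{eq:r0}), (\ref{eq:A}) and, for a deterministic encoder, $\Req\lesssim R_1-I_2$. Moreover, $(U,X,S)$ is independent of the noise at time $Q$, with $\E X^2\le P_1$ and $\E S^2\le P_2'$. Apply Lemma \ref{lm:gauss} with $P_2'$ in place of $P_2$. Then let $n\to\infty$ along a subsequence on which $(\theta,\eta)$ converges. Since $P_2'\to P_2$, this gives both outer bounds.

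Finally, if $\rho=\sqrt{N_1/N_2}$, then $\tilde N=N_1$ and $C_3=C_1$. Each outer bound is then contained in the corresponding inner bound.
\epf

\section{Conclusion}

We have rederived the bounds of Oohama and Watanabe for the discrete and the Gaussian RCC. The inner bounds are five applications of one lemma on random codes. The outer bounds are one chain-rule lemma, read with three choices of the auxiliary variable. The bounds themselves are unchanged, and this paper does not narrow the gap between them for general relay channels.

\section*{Appendix}
\setcounter{subsection}{0}

\subsection{Proofs of Lemmas \ref{lm:key} and \ref{lm:couple}}

\pf{Proof of Lemma \ref{lm:key}}
Put
\[
w_k=\prod_{i=1}^n\frac{p(O_i|G_i,A_i(k))}{p(O_i|G_i)} .
\]
Given $(O^n,\mathcal B)$, the posterior probability of the true index is $\pi=w_J/\sum_kw_k$. Condition on $(J,G^n,A^n(J),O^n)$. Each word with $k\ne J$ still has law $p^n_{A|G}$, so its $w_k$ has conditional mean one. Hence
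\[
\E\bigl[\,1/\pi\bigm|J,G^n,A^n(J),O^n\bigr]\le1+N/w_J .
\]
Jensen's inequality, applied to $\log x$ and to $1/x$, gives
\begin{align*}
H(J|O^n\mathcal B)&=\E\log(1/\pi)\le\E\log(1+N/w_J)\le1+\E[\log N-\log w_J]^+,\\
\Pr\{\text{correct decision}\}&\ge\E\,\pi\ge\E\,(1+N/w_J)^{-1}.
\end{align*}
Now $\log w_J$ is a sum of $n$ i.i.d.\ integrable terms with mean $I$, so $\frac1n\log w_J\to I$ in $L^1$. This proves (b) and the upper bound in (a). The lower bound in (a) follows from $H(J|O^n\mathcal B)\ge0$ and
\[
\log N-H(J|O^n\mathcal B)=I(J;O^n|\mathcal B)\le I(J\mathcal B;O^n|G^n)=nI .
\]
\epf

\pf{Proof of Lemma \ref{lm:couple}}
Let $\chi$ be the indicator of $O\ne O'$. Then
\[
H(K|O)\le1+H(K|O\chi)\le1+\Pr\{\chi=0\}H(K|O',\chi=0)+\epsilon\log|\mathcal K|\le1+H(K|O')+\epsilon\log|\mathcal K| .
\]
\epf

\subsection{Proof of Lemma \ref{lm:chain}}

(a) The chain rule, applied forwards or backwards, gives $\bH(Y^n|W)=H(Y|QWY^-)=H(Y|QWY^+)$. Hence $\bH(Y^n|W)\ge H(Y|A)$. In the same way $\bH(Z^n|W)\ge H(Z|A)\ge H(Z|AS)$. It remains to note that $\bH(Y^n)\le H(Y)$ and $\bH(Z^n)=H(Z|QZ^-)\le H(Z|S)$.

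(b) For $j=1$ this is the chain rule. For $j=2$, sum the identity
\[
H(Y_i^nZ^{i-1}|W)-H(Y_{i+1}^nZ^{i}|W)=H(Y_i|WY_{i+1}^nZ^{i-1})-H(Z_i|WY_{i+1}^nZ^{i-1})
\]
over $i$. The left side telescopes to $H(Y^n|W)-H(Z^n|W)$. For $j=3$, exchange $Y$ and $Z$.

(c) Here $QWZ^-$ determines $XS$. By (\ref{eq:m1}), $H(Z|QWZ^-)=H(Z|XS)$ and $H(YZ|A_1(W))=H(YZ|XS)$. The two inequalities follow from (a) with $j=1$ and (\ref{eq:m1}).
\epf

\subsection{Proof of Lemma \ref{lm:card}}

Consider a nonempty polytope of nonnegative vectors defined by $d$ linear equations. A linear function attains its maximum on it at a vertex, and a vertex has at most $d$ nonzero coordinates. So a finite distribution can be replaced by one with at most $d$ atoms, keeping $d$ linear quantities and not decreasing one more. We only require that the $d$ quantities determine the total mass.

Let $\Theta=XS$ if $a=a_1$, and $\Theta=XSZ$ otherwise. Change the law of $U$, keeping the conditional law of the other variables given $U$. This preserves the functional relations. It also preserves the conditional law of $YZ$ given $\Theta$ and the auxiliary variables, which depends only on $\Theta$. Keeping the law of $\Theta$ takes $a$ linear equations, and it fixes the law of $XSYZ$. We use three more equations, as follows.
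\begin{itemize}
\item For (\ref{eq:r0}), (\ref{eq:det}) and (\ref{eq:A}), keep $H(Y|U)$, $H(Z|U)$ and $H(YZ|U)$.
\item For (\ref{eq:r0}) and (\ref{eq:B}), keep $H(Y|U)$, $H(Z|U)$ and $I(V;Y|U)$, and do not decrease $I(V;Y|U)-I(V;Z|U)$.
\item For (\ref{eq:r0}), (\ref{eq:det}) and (\ref{eq:C}), keep $H(Y|U)$, $H(Z|US)$ and $\Delta^*$.
\end{itemize}
These quantities are linear in the law of $U$. With the law of $XSYZ$ they determine the bounds in question; recall the equality in (\ref{eq:leak}), and that $U$ determines $S$ in the first two cases. Hence $|\mathcal U|\le a+3$ suffices.

In the second case, for each remaining value $u$, change the law of $V$ given $U=u$ in the same way. Keep the law of $\Theta$ given $U=u$ and the value of $H(Y|V,U=u)$, and do not decrease $H(Z|V,U=u)$. This keeps $I_0$ and $I(V;Y|U)$ and does not increase $I(V;Z|U)$. It leaves at most $a+1$ values of $V$ for each $u$.
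\epf

\subsection{Proof of Lemma \ref{lm:gauss}}

We use the conditional entropy power inequality \cite[Ch.~2]{ek} in the following form. If $\xi$ is Gaussian with variance $\sigma^2$ and independent of $(A,G)$, and $h(A|G)$ is finite, then
\[
2^{2h(A+\xi|G)}\ge2^{2h(A|G)}+2\pi{\rm e}\,\sigma^2 .
\]

Let $\tilde\xi=\xi_1-\E[\xi_1|\xi_1-\xi_2]$. It is independent of $\xi_1-\xi_2$ and has variance $\tilde N$. For $k=1,2$, the difference $\xi_k-\tilde\xi$ is a multiple of $\xi_1-\xi_2$ and has variance $N_k-\tilde N$. Given $S$, the pair $(Y,Z)$ is in one-to-one correspondence with $(X+\tilde\xi,\ \xi_1-\xi_2)$, and the second entry is independent of $(U,X,S,\tilde\xi)$. Hence $I_3=h(X+\tilde\xi|US)-h(\tilde\xi)$.

Define $\theta\ge0$ by $I_3=C(\theta P_1/\tilde N)$. The entropy power inequality with $A=X+\tilde\xi$, $G=US$ and $\xi=\xi_k-\tilde\xi$ gives
\[
I_k\ge C(\theta P_1/N_k),\qquad k=1,2 .
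\]

Define $\alpha\in[0,1]$ by $|\E XS|=\sqrt{\bar\alpha P_1P_2}$. With $c=\E[XS]/P_2$ we have $\E(X-cS)^2\le\alpha P_1$. Since the Gaussian law maximizes entropy for a given second moment,
\[
I(XS;Y)\le C\Bigl(\frac{P_1+P_2+2\sqrt{\bar\alpha P_1P_2}}{N_1}\Bigr),\qquad I(X;Z|S)\le C\Bigl(\frac{\alpha P_1}{N_2}\Bigr).
\]
Therefore
\[
0\le I(U;Z|S)=I(X;Z|S)-I_2\le C(\alpha P_1/N_2)-C(\theta P_1/N_2).
\]
This shows that $\theta\le\alpha$. So there is $\eta\in[0,1]$ with $\bar\alpha=\bar\theta\bar\eta$, or equivalently $\alpha-\theta=\bar\theta\eta$. The bound on $I(U;Z|S)$ is then the second term of $C_0$. Finally, $I(XS;Y)\le C_4$, and $I(US;Y)=I(XS;Y)-I_1\le C_4-C_1$, which is the first term of $C_0$.
\epf

\end{document}
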